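# A short direct proof of well-posedness for implicit evolution variational inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tanwani, Brogliato and Prieur proved existence and uniqueness of weak solutions for a differential equation coupled with an implicit variational inequality over a moving convex set. Their proof and the later ones use the theory of time-dependent maximal monotone operators. We prove the full theorem, with strong solutions, using only textbook facts. The proof applies Euler's method to the multiplier rather than to the state. One positive definite matrix solves and bounds each step, and one convex quadratic identifies the limit.

## 1. The theorem

Fix $T>0$, matrices $G\in\mathbb R^{n\times d}$, $H\in\mathbb R^{d\times n}$, $J\in\mathbb R^{d\times d}$, and nonempty closed convex sets $S(t)\subseteq\mathbb R^d$ for $t\in[0,T]$. The system studied in [1] is

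$$
\dot x=f(t,x)+G\eta,\qquad v=Hx+J\eta\in S(t),\qquad \langle v'-v,\eta\rangle\ge0\quad\text{for all }v'\in S(t). \tag{1}
$$

Write $N_S(v)$ for the normal cone to $S$ at $v$ (empty if $v\notin S$), and $\operatorname{ri}$ for the interior relative to the affine hull. Put

$$
\Phi_t(y)=\{\lambda:\lambda\in N_{S(t)}(y-J\lambda)\},\qquad D(t)=\{y:\Phi_t(y)\ne\emptyset\}.
$$

In the notation of [1], $\Phi_t=(\partial\sigma_{S(t)}+J)^{-1}$ and $D(t)=\operatorname{rge}(\partial\sigma_{S(t)}+J)$. The last two conditions in (1) say that $-\eta\in\Phi_t(Hx)$.

As in [1], a *strong solution* is an absolutely continuous $x:[0,T]\to\mathbb R^n$ such that $Hx(t)\in D(t)$ for every $t$ and

$$
\dot x(t)\in f(t,x(t))-G\,\Phi_t(Hx(t))\quad\text{for almost every }t.
$$

A *weak solution* is a uniform limit $x$ of strong solutions, with $Hx(0)\in D(0)$.

Set

$$
V=\operatorname{rge}H,\qquad K=\ker(J+J^\top),\qquad C(t)=S(t)\cap V.
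$$

The hypotheses are as follows.

- **(A1)** $J$ is positive semidefinite (not necessarily symmetric), and $K\subseteq\ker(PG-H^\top)$ for some symmetric positive definite $P$.
- **(A2)** Each $f(\cdot,x)$ is integrable, and $f(t,\cdot)$ is $\rho(t)$-Lipschitz for almost every $t$, where $\rho\in L^1(0,T)$.
- **(A3)** $V\cap\operatorname{ri}D(t)\neq\emptyset$ for every $t$.
- **(A4)** Every nonempty set $\Phi_t(Hx)$ meets $\operatorname{rge}(J+J^\top)=K^\perp$.
- **(A5)** $\operatorname{rge}J\subseteq V$, and $d_{\rm Haus}(C(s),C(t))\le|\mu(s)-\mu(t)|$ for all $s,t$, where $\mu$ is absolutely continuous.

These are the hypotheses of [1, Theorem 1], except that $\rho$ is assumed there to be essentially bounded.

**Theorem.** *Assume (A1)–(A5), and let $Hx_0\in D(0)$. Then (1) has exactly one strong solution $x$ with $x(0)=x_0$, and it is also the only weak solution with this initial value. Moreover, if $y$ is a strong solution of the system with $f(t,x)+g(t)$ in place of $f(t,x)$, where $g\in L^1$, then*

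$$
\max_{[0,T]}|x-y|\le c\,\bigl(|x(0)-y(0)|+\|g\|_{L^1}\bigr), \tag{2}
$$

*with $c$ independent of $x$, $y$ and $g$.*

The condition $Hx_0\in D(0)$ is part of the definition of a solution in [1], so every possible initial value is covered. Remark 1 explains a misprint in the way [1] states this condition.

## 2. Earlier proofs and what is new

**The original proof** [1] splits $G\Phi_t(H\,\cdot)$ into a Lipschitz map and a maximal monotone operator. Five lemmas establish maximality of two operators, the structure of the sets $\Phi_t(Hx)$, Lipschitz continuity of their least-norm element, and a bound in Vladimirov's pseudo-distance [3]. The existence theorem of Kunze and Monteiro Marques [2] is then invoked. A Picard iteration on top of it gives a weak solution.

**Le's proof** [4] is the closest to ours. It obtains strong solutions from an implicit scheme, and it also allows state-dependent sets, which we do not treat. It is written for $f$ continuous in time and Lipschitz moving sets, with a remark that absolutely continuous motion can be handled. It keeps the splitting, the continuity of the least-norm element and the pseudo-distance bound. It also uses maximality of two auxiliary operators, two lemmas from [2], and a weak limit for maximal monotone operators on $L^2$.

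**Abstract existence theorems** for perturbed time-dependent maximal monotone inclusions are proved in [5, 6, 7, 8]. They can be applied to systems like (1) through the maximality theorem of Camlibel and Schumacher [9], as is done in [8]. On that route the cited theorems contain most of the work.

**What is new** is a direct proof that needs none of this apparatus. It rests on two observations.

1. Only the component of the multiplier in $V$ matters, and on $V$ the matrix $J+hHG$ is positive definite for small $h>0$. This both solves and bounds an Euler step. It replaces the splitting, the maximality results, the resolvent estimates and the Picard iteration.
2. The integrals of the discrete multipliers converge uniformly along a subsequence, and a single convex quadratic identifies the derivative of the limit at a given time. This replaces weak compactness and closedness theorems for operators on function spaces.

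Apart from basic real analysis, the proof uses the contraction principle, the Arzelà–Ascoli theorem, the inequalities of Jensen and Gronwall, and three standard facts. In them, $S$ is a nonempty closed convex set and $V$ is a subspace.

- **(F1)** The projection $\Pi_S$ is nonexpansive, and $w=\Pi_S(y)$ if and only if $y-w\in N_S(w)$.
- **(F2)** If $V\cap\operatorname{ri}S=\emptyset$, some linear functional vanishes on $V$ and is positive on $\operatorname{ri}S$ [10, Theorem 11.2].
- **(F3)** If $V\cap\operatorname{ri}S\ne\emptyset$, then $N_{S\cap V}(v)=N_S(v)+V^\perp$ for $v\in V$ [10, Corollary 23.8.1].

**Credit for the ingredients.** The scheme is a form of Moreau's catching-up algorithm [11]. Positivity of the one-step matrix is familiar from time-stepping for passive complementarity systems [12, 13]. The contraction in Step 3 is that of Lions and Stampacchia [14]. Step 4 combines Minty's trick [15] with averaging as in Filippov's existence proof [16]. Versions of (4), (5) and the estimate in Step 2 occur in [1, 3, 4]. All of these arguments are given in full below.

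## 3. Proof

The letter $c$ denotes constants depending only on the system and on $T$.

### Step 0. Reduction to $P=I$ and to multipliers in $V$

The change of variable $x\mapsto P^{1/2}x$ replaces $G$ by $P^{1/2}G$ and $H$ by $HP^{-1/2}$. It preserves the hypotheses, now with $P=I$. So assume $P=I$. Then $E:=G-H^\top$ vanishes on $K$.

Let $a\in V^\perp$. Then $H^\top a=0$, and $J^\top a=0$ by (A5). Hence $\langle Ja,a\rangle=0$, so $a\in K$, and therefore $Ja=0$ and $Ga=0$. Thus $J$ and $G$ vanish on $V^\perp$, and $K^\perp\subseteq V$.

Next, $V$ meets $\operatorname{ri}S(t)$. To see this, note that $S(t)\subseteq D(t)\subseteq S(t)+V$. A functional as in (F2) would be nonnegative on $D(t)$. By (A3) it would vanish at a point of $\operatorname{ri}D(t)$, hence on all of $D(t)\supseteq S(t)$, a contradiction.

So $C(t)\neq\emptyset$, and (F3) shows that

$$
\Lambda(t,x):=\{\lambda\in V:\lambda\in N_{C(t)}(Hx-J\lambda)\}
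$$

is the orthogonal projection of $\Phi_t(Hx)$ onto $V$. The two sets are nonempty together and have the same image under $G$. We therefore work with $\Lambda$ from now on. Since $K^\perp\subseteq V$, (A4) holds for $\Lambda$ too.

### Step 1. Three inequalities

The form $\langle Jz,z\rangle$ is positive definite on $K^\perp$. Both this form and $Ez$ depend only on the component of $z$ in $K^\perp$. Hence, for some $\kappa>0$,

$$
|z|^2\le\kappa\langle Jz,z\rangle\quad(z\in K^\perp),\qquad\quad |Ez|^2\le\kappa\langle Jz,z\rangle\quad(z\in\mathbb R^d). \tag{3}
$$

Put

$$
\theta(t)=\int_0^t\bigl(1+\rho(s)+|f(s,0)|+|\dot\mu(s)|\bigr)\,ds.
$$

If $\lambda\in N_{C(s)}(v)$ and $\nu\in N_{C(t)}(w)$, then

$$
\langle\lambda-\nu,\,w-v\rangle\le(|\lambda|+|\nu|)\,|\theta(t)-\theta(s)|. \tag{4}
$$

Indeed, $\langle\lambda,w-v\rangle\le\langle\lambda,w-\Pi_{C(s)}w\rangle\le|\lambda|\,|\theta(t)-\theta(s)|$ by (A5). Adding the symmetric inequality for $\nu$ gives (4).

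Finally,

$$
\text{every nonempty }\Lambda(t,x)\text{ contains some }\ell\text{ with }|\ell|\le c(1+|x|). \tag{5}
$$

To see this, fix $w\in C(0)$ and take $\ell\in\Lambda(t,x)\cap K^\perp$. By (3), and (4) with $\nu=0$,

$$
|\ell|^2\le\kappa\langle J\ell,\ell\rangle\le\kappa|\ell|\bigl(|Hx-w|+\theta(T)\bigr).
$$

### Step 2. Stability and uniqueness

Let $x,y$ be strong solutions as in (2), and put $\xi=x-y$. For almost every $t$, let $\delta$ be the difference of their multipliers. Then (4) with $s=t$ gives $\langle\delta,H\xi\rangle\ge\langle J\delta,\delta\rangle$. By (3),

$$
-\langle G\delta,\xi\rangle=-\langle\delta,H\xi\rangle-\langle E\delta,\xi\rangle\le-\frac{|E\delta|^2}{\kappa}+|E\delta|\,|\xi|\le\frac\kappa4|\xi|^2.
$$

Hence $\frac{d}{dt}|\xi|\le(\rho+\kappa/4)|\xi|+|g|$ almost everywhere, and Gronwall's inequality gives (2).

In particular, strong solutions are unique. If a strong solution $x$ starts at $x_0$, then by (2) any sequence of strong solutions whose initial values tend to $x_0$ converges to $x$. So $x$ is the only weak solution starting at $x_0$. It remains to construct $x$.

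### Step 3. The Euler scheme

Let $h=T/m$, with the integer $m$ so large that $h\kappa\le2$. Put $t_k=kh$ and $\omega_k=\theta(t_{k+1})-\theta(t_k)\ge h$. Starting from $x_0$, we solve

$$
x_{k+1}=x_k+F_k-hG\lambda_k,\qquad \lambda_k\in\Lambda(t_{k+1},x_{k+1}), \tag{6}
$$

where $F_k=\int_{t_k}^{t_{k+1}}f(s,x_k)\,ds$. Note that $|F_k|\le(1+|x_k|)\,\omega_k$.

Let $b=H(x_k+F_k)\in V$ and $M=J+hHG$, viewed as a map $V\to V$. Then (6) asks for $\lambda_k\in V$ with

$$
\lambda_k\in N_{C(t_{k+1})}(b-M\lambda_k).
$$

We have $2\langle Gz,H^\top z\rangle\ge|H^\top z|^2-|Ez|^2$, and $H^\top$ is injective on $V$. So (3) gives

$$
\langle Mz,z\rangle\ge\tfrac h2|H^\top z|^2\ge\alpha h|z|^2\qquad(z\in V), \tag{7}
$$

with $\alpha>0$ independent of $h$.

*The step is solvable.* By (7), $M^{-1}$ exists and is positive definite on $V$, so $\|I-\varepsilon M^{-1}\|<1$ for small $\varepsilon>0$. The map

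$$
v\mapsto\Pi_{C(t_{k+1})}\bigl(v+\varepsilon M^{-1}(b-v)\bigr)
$$

is therefore a contraction of $V$. Let $v$ be its fixed point. By (F1), $\lambda_k=M^{-1}(b-v)$ solves the step.

*The step is small.* The set $\Lambda(t_k,x_k)$ is nonempty, by hypothesis if $k=0$ and by the previous step otherwise. Choose $\ell$ in it as in (5). Put $w=Hx_k-J\ell$ and $\delta=\lambda_k-\ell$. Since $v=b-M\lambda_k$,

$$
M\delta=H(F_k-hG\ell)+(w-v).
$$

Take the inner product with $\delta$, and use (7) and (4):

$$
\alpha h|\delta|^2\le|\delta|\,|H(F_k-hG\ell)|+(|\delta|+2|\ell|)\,\omega_k.
$$

So either $|\delta|\le|\ell|$ or $\alpha h|\delta|\le|H(F_k-hG\ell)|+3\omega_k$. In both cases, since $h\le\omega_k$,

$$
h|\lambda_k|\le c(1+|x_k|)\,\omega_k.
$$

Now (6) gives $1+|x_{k+1}|\le(1+c\,\omega_k)(1+|x_k|)$, and hence $1+|x_k|\le(1+|x_0|)e^{c\theta(T)}$. Consequently

$$
|x_{k+1}-x_k|+h|\lambda_k|\le L\,\omega_k, \tag{8}
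$$

with $L$ independent of $h$ and $k$.

### Step 4. The limit

Let $x^h$ and $\theta^h$ be the piecewise affine interpolants of the values $x_k$ and $\theta(t_k)$. Let $\lambda^h=\lambda_k$ on $(t_k,t_{k+1}]$, and put $u^h(t)=\int_0^t\lambda^h$. By (8),

$$
|x^h(t)-x^h(s)|+\int_s^t|\lambda^h|\le L\bigl(\theta^h(t)-\theta^h(s)\bigr)\qquad(s\le t). \tag{9}
$$

Since $\theta^h\to\theta$ uniformly, the sequence $(x^h,u^h)$ is bounded and equicontinuous. Along a subsequence it converges uniformly to a pair $(x,u)$, with $u$ taking values in $V$.

By (9), the increments of $x$ and $u$ are bounded by those of $L\theta$, so both functions are absolutely continuous. Summing (6) and passing to the limit with (A2) gives

$$
x(t)=x_0+\int_0^tf(s,x(s))\,ds-Gu(t).
$$

It remains to show that $\dot u(t)\in\Lambda(t,x(t))$ for almost every $t$, and that $\Lambda(t,x(t))\neq\emptyset$ for every $t$. Both follow from one test.

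**The test.** Fix $t\in[0,T]$ and a candidate $\lambda\in V$. Put

$$
v=Hx(t)-J\lambda,\qquad w=\Pi_{C(t)}(v+\lambda),\qquad \nu=v+\lambda-w\in N_{C(t)}(w),
$$

and define

$$
q(z)=\langle z-\nu,\;w-Hx(t)+Jz\rangle.
$$

The quadratic $q$ is convex because $J$ is positive semidefinite. Also $q(\lambda)=|w-v|^2$, and $w=v$ forces $\lambda=\nu\in N_{C(t)}(v)$. Hence

$$
q(\lambda)\le0\quad\Longrightarrow\quad\lambda\in\Lambda(t,x(t)). \tag{10}
$$

On the other hand, if $z\in\Lambda(s,y)$, then (4) applied to $z\in N_{C(s)}(Hy-Jz)$ and $\nu\in N_{C(t)}(w)$ gives

$$
q(z)\le(|z|+|\nu|)\,e(s,y),\qquad\text{where}\quad e(s,y)=|\theta(s)-\theta(t)|+|H(y-x(t))|. \tag{11}
$$

**Almost every $t$.** Let $u$ and $\theta$ be differentiable at $t\in(0,T)$, and test $\lambda=\dot u(t)$. For small $r>0$, let $e_r$ be the maximum of $e(s,x(s))$ over $s\in[t,t+r]$. Then $e_r\to0$ as $r\to0$. By (6), (11) and uniform convergence,

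$$
q(\lambda^h(s))\le\bigl(|\lambda^h(s)|+|\nu|\bigr)\bigl(e_r+o(1)\bigr)\qquad\text{as }h\to0,
$$

uniformly for $s\in[t,t+r]$. Average over this interval, using Jensen's inequality on the left and (9) on the right. Letting $h\to0$ gives

$$
q\Bigl(\frac{u(t+r)-u(t)}r\Bigr)\le\Bigl(L\,\frac{\theta(t+r)-\theta(t)}r+|\nu|\Bigr)\,e_r.
$$

Letting $r\to0$ gives $q(\dot u(t))\le0$. By (10), $\dot u(t)\in\Lambda(t,x(t))$.

**Every $t$.** Given $t\in[0,T]$, choose times $s_j\to t$ of the kind just treated. By (5) there is a bounded sequence $\ell_j\in\Lambda(s_j,x(s_j))$. Let $\lambda$ be one of its limit points, and test $\lambda$. Since $e(s_j,x(s_j))\to0$, (11) gives $q(\lambda)\le0$. By (10), $\Lambda(t,x(t))\neq\emptyset$.

Thus $x$ is a strong solution, and the theorem is proved. ∎

## 4. Remarks

These remarks are not used in the proof.

**Remark 1 (the initial condition).** The arXiv text of [1, Theorem 1] prints the condition as $Hx(0)\in\operatorname{rge}(\partial\sigma_{S(0)}+\operatorname{rge}J)$. The inner "rge" is a misprint. Definition 1 of [1] requires $Hx(0)\in D(0)$, and [4] uses the same admissible set.

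The literal condition would not suffice. Take $n=d=2$, $f=0$, $G=H=I$, $S=\{v:v_1\ge0\}$, and let $J$ be rotation by a right angle. Then (A1)–(A5) hold and $D=S$, so every solution stays in $S$. But $S+\operatorname{rge}J=\mathbb R^2$.

**Remark 2 (by-products).** The proof gives the bound

$$
|\dot x|+|\dot u|\le L\bigl(1+\rho+|f(\cdot,0)|+|\dot\mu|\bigr)\quad\text{almost everywhere}.
$$

So the component $-\dot u$ of $\eta$ in $V$, which is the only one that affects $x$ and $v$, is integrable. The solution is Lipschitz whenever the right-hand side of this bound is essentially bounded. By uniqueness, the whole sequence of Euler polygons $x^h$ converges to $x$. By (2), weak solutions remain unique if the approximating solutions are allowed forcing errors that tend to zero in $L^1$.

**Remark 3 (weakening (A4)).** Hypothesis (A4) was used only to prove (5), so the theorem holds with (5) in its place.

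Condition (5) is strictly weaker. Take $G=H=I$, $S=\mathbb R^2_+$ and $J=\begin{pmatrix}0&-1\\1&1\end{pmatrix}$, a system mentioned in [1, Example 2]. At $x=(0,-1)$ the multipliers are $\eta=(a,0)$ with $a\ge1$. None lies in $K^\perp=\{0\}\times\mathbb R$, so (A4) fails. However, $D=\{x:x_1\ge0\}$, and for $x\in D$ the formulas

$$
p=\max(-x_2,0),\qquad \eta_2=\min(x_1,p),\qquad \eta_1=p-\eta_2
$$

give a multiplier with $|\eta|\le|x|$. So (5) holds.
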